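\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\rl}{rl}

\begin{document}
\title{Slowly synchronizing automata\\ and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give short self-contained proofs of the exact reset lengths of the five series of automata treated by Ananichev, Gusev, and Volkov in 2010, the \v{C}ern\'y series among them. Each lower bound comes down to the fact that one of any $m$ distinct non-negative integers is at least $m-1$.
\end{abstract}

\section{Background and overview}
\label{intro}

An \emph{automaton} $\mathscr{A}$ consists of a finite set $Q$ of \emph{states} and a finite alphabet, each letter $x$ of which defines a map $q\mapsto q.x$ from $Q$ to itself. A word $w$ is applied letter by letter, from left to right, and $q.w$ denotes the state reached from $q$. If $q.w$ does not depend on $q$, then $w$ is a \emph{reset word} and $\mathscr{A}$ is \emph{synchronizing}. In this case the length of a shortest reset word is the \emph{reset length} $\rl(\mathscr{A})$.

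\v{C}ern\'y~\cite{Ce64} found automata $\mathscr{C}_n$ with $n$ states and reset length $(n-1)^2$. The conjecture named after him says that no synchronizing automaton with $n$ states has a larger reset length; see~\cite{Vo22,Vo25} for its history and for partial results. Few automata are known to come near this value. One series, $\mathscr{B}_n$, was found by Ananichev, Volkov, and Zaks~\cite{AVZ}. The main result of Ananichev, Gusev, and Volkov~\cite[Theorems~2 and~4]{AGV10} supplies three more:
\[
\rl(\mathscr{W}_n)=n^2-3n+3,\quad
\rl(\mathscr{D}'_n)=n^2-3n+4,\quad
\rl(\mathscr{D}''_n)=n^2-3n+2.
\]
That paper also reproves \v{C}ern\'y's result and announces a new proof for $\mathscr{B}_n$.

The substance of these equalities lies in the lower bounds. In~\cite{AGV10} a reset word $w$ is shown to produce closed paths of all lengths $\ell\ge|w|$. The paths are decomposed into simple cycles, and Sylvester's solution of the Frobenius problem for two numbers gives a bound on $|w|$. Where this bound is not exact, the remaining lengths are excluded one at a time. The journal version~\cite{AGV13} has a shorter text for $\mathscr{W}_n$, because it quotes the exponent of Wielandt's digraph and applies an inequality between exponents and reset lengths. Gusev and Pribavkina~\cite{GP14} extend the argument to two arbitrary coprime cycle lengths, again through Sylvester's theorem. Kisielewicz and Szyku\l{}a~\cite{KS15} take another route, an induction that traces preimages of sets, and remark that it applies to the series above.

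Here we prove the three equalities, and those for $\mathscr{C}_n$ and $\mathscr{B}_n$, without exponents, cycle decompositions, the Frobenius problem, or a description of preimages. We mark one transition (two for $\mathscr{B}_n$) and observe that states merged by a word must use the marked transitions \emph{pairwise different} numbers of times. So some state uses them many times, and between two uses it has to travel around the automaton. No result from the literature is assumed.

Following an individual token through an automaton is not a new idea. It underlies the solitaire game of~\cite{AVZ} and the pawn race of Cambie, de~Bondt, and Don~\cite{CBD}, who single out the pawn that travels farthest. Zhu~\cite[Section~10]{Zh26}, for a different series, uses parity to show that two states cannot merge without an exceptional transition; this is close to the case $m=2$ of our Lemma~\ref{count}. We do not know an earlier source for the lemma in general or for its use in the quadratic bounds. The reset words that we verify are the known ones from~\cite{Ce64,AVZ,AGV10}.

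Section~\ref{prelim} fixes the notation, Section~\ref{marks} contains the lemma, and Section~\ref{series} applies it to each of the five series.

\section{Preliminaries}
\label{prelim}

From now on $Q=\{1,2,\dots,n\}$ and the alphabet is $\{a,b\}$. A \emph{transition} is a labelled edge $q\xrightarrow{x}q.x$. The \emph{run} of a word $w$ from a state $q$ is the path that starts at $q$ and is labelled $w$. It consists of $|w|$ \emph{steps}, one for each letter of $w$. When some transitions are \emph{marked}, we call a step marked if it uses one of them.

Each of our five series satisfies $q.x\le q+1$ for all $q$ and $x$, as will be evident from the definitions. Therefore in these automata
\begin{equation}
\label{speed}
\text{a path from $p$ to $q$ has at least $q-p$ steps.}
\end{equation}

\section{Marked transitions and reset words}
\label{marks}

Suppose that every letter acts modulo $m$ as a rotation, except on the marked transitions, which all deviate from the rotation by the same amount. Then the displacement of a state under a given word depends only on the number of marked steps that it makes.

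\begin{lemma}
\label{count}
Let $1\le m\le n$, and let $s_a,s_b,d$ be integers such that, modulo $m$,
\[
q.x\equiv
\begin{cases}
q+s_x & \text{if the transition } q\xrightarrow{x}q.x \text{ is not marked},\\
q+s_x+d & \text{if it is marked}.
\end{cases}
\]
Then, for every reset word $w$, the run of $w$ from one of the states $1,\dots,m$ has at least $m-1$ marked steps.
\end{lemma}

\begin{proof}
Let $w=x_1\cdots x_\ell$, and let $k_q$ be the number of marked steps in the run from $q$. Adding the congruences along this run gives
\[
q.w\equiv q+(s_{x_1}+\dots+s_{x_\ell})+dk_q\pmod m.
\]
The left-hand side is the same for all $q$, so $k_p=k_q$ implies $p\equiv q\pmod m$. Hence $k_1,\dots,k_m$ are distinct non-negative integers, and the largest of them is at least $m-1$.\qed
\end{proof}

\section{Five series of slowly synchronizing automata}
\label{series}

Our first series is $\mathscr{W}_n$, the two-letter coloring of Wielandt's digraph. Both letters send each $q<n$ to $q+1$, while $n.a=2$ and $n.b=1$.

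\begin{theorem}[{\mdseries\cite[Theorem~2]{AGV10}}]
\label{thW}
For $n\ge2$, a shortest reset word of $\mathscr{W}_n$ exists and has length $n^2-3n+3$.
\end{theorem}

\begin{proof}
The letter $a$ maps $Q$ onto $\{2,\dots,n\}$, and on this set $b^{n-2}a$ acts by $q\mapsto\max(q-1,2)$. So $a(b^{n-2}a)^{n-2}$ is a reset word, of length $n^2-3n+3$.

For the lower bound, mark $n\xrightarrow{a}2$. By Lemma~\ref{count} with $m=n$ and $s_a=s_b=d=1$, every reset word $w$ has a run with at least $n-1$ marked steps. Between two consecutive marked steps the run goes from $2$ to $n$, which takes at least $n-2$ steps by~\eqref{speed}. Thus $|w|\ge(n-1)+(n-2)^2=n^2-3n+3$.\qed
\end{proof}

Next comes the \v{C}ern\'y automaton $\mathscr{C}_n$. Here $q.a=q$ and $q.b=q+1$ for $q<n$, while $n.a=n.b=1$. In~\cite{AGV10,AGV13} a shortest reset word of $\mathscr{C}_n$ is rewritten over the letters $b$ and $c=ab$ in order to reduce the problem to $\mathscr{W}_n$. With Lemma~\ref{count} no reduction is needed.

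\begin{theorem}[{\mdseries\cite[Lemma~1]{Ce64}, \cite[Theorem~3]{AGV10}}]
\label{thC}
For $n\ge2$, a shortest reset word of $\mathscr{C}_n$ exists and has length $(n-1)^2$.
\end{theorem}

\begin{proof}
The letter $a$ maps $Q$ onto $\{1,\dots,n-1\}$, and on this set $b^{n-1}a$ acts by $q\mapsto\max(q-1,1)$. So $a(b^{n-1}a)^{n-2}$ is a reset word, of length $(n-1)^2$.

Mark $n\xrightarrow{a}1$, but not $n\xrightarrow{b}1$. By Lemma~\ref{count} with $m=n$, $s_a=0$, and $s_b=d=1$, every reset word $w$ has a run with at least $n-1$ marked steps. Between two consecutive marked steps the run goes from $1$ to $n$, so~\eqref{speed} gives $|w|\ge(n-1)+(n-2)(n-1)=(n-1)^2$.\qed
\end{proof}

We turn to $\mathscr{D}'_n$ and $\mathscr{D}''_n$. In both automata each letter sends every $q\le n-2$ to $q+1$, while $(n-1).a=1$ and $(n-1).b=n$. They differ only at the last state:
\[
n.a=2,\ \ n.b=1\ \text{ in }\mathscr{D}'_n;\qquad
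n.a=1,\ \ n.b=2\ \text{ in }\mathscr{D}''_n.
\]
Modulo $n$, two transitions fail to add $1$ to the state. Modulo $n-1$, only the transition from $n$ to $1$ does, so we work with this modulus.

\begin{theorem}[{\mdseries\cite[Theorem~4]{AGV10}}]
\label{thD}
For $n\ge3$, shortest reset words of $\mathscr{D}'_n$ and $\mathscr{D}''_n$ exist and have lengths $n^2-3n+4$ and $n^2-3n+2$, respectively.
\end{theorem}

\begin{proof}
In $\mathscr{D}'_n$ the word $ab^{n-2}$ fixes $n-1$ and $n$, sends $1$ to $n$, and lowers every other state by $1$. Its $(n-2)$-th power therefore maps $Q$ onto $\{n-1,n\}$, and $ba$ sends both these states to $2$. So $(ab^{n-2})^{n-2}ba$ is a reset word, of length $n^2-3n+4$.

In $\mathscr{D}''_n$ the letter $b$ maps $Q$ onto $\{2,\dots,n\}$, and on this set $a^{n-1}b$ acts by $q\mapsto\min(q+1,n)$. After $n-3$ applications only $n-1$ and $n$ remain, and $a$ merges them. So $b(a^{n-1}b)^{n-3}a$ is a reset word, of length $n^2-3n+2$.

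Let $w$ be a shortest reset word of either automaton, and mark the transition from $n$ to $1$. By Lemma~\ref{count} with $m=n-1$, $s_a=s_b=1$, and $d=-1$, the run of $w$ from some state $q\ne n$ has at least $n-2$ marked steps. Since $q\ne n$, the first of them is immediately preceded by the step $n-1\xrightarrow{b}n$, the only way to enter $n$. Let $v$ be the factor of $w$ read from this step to the last marked step, inclusive. Between two consecutive marked steps the run goes from $1$ to $n$, so~\eqref{speed} gives
\[
|v|\ge1+(n-2)+(n-3)(n-1)=n^2-3n+2.
\]
This settles $\mathscr{D}''_n$. In $\mathscr{D}'_n$ the factor $v$ begins and ends with $b$. But there $b$ permutes $Q$, so a first or last letter $b$ can be deleted from any reset word. Hence $w$ begins and ends with $a$, and $|w|\ge|v|+2\ge n^2-3n+4$.\qed
\end{proof}

Thus one count serves both automata, and the difference of $2$ between their reset lengths is accounted for by the two end letters of the word. In~\cite{AGV10} this difference requires locating the state to which $\mathscr{D}'_n$ is reset and then ruling out two lengths separately.

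The last series is $\mathscr{B}_n$. The letter $b$ acts as in $\mathscr{C}_n$. The letter $a$ fixes every $q\le n-2$, while $(n-1).a=1$ and $n.a=2$.

\begin{theorem}[{\mdseries\cite[Theorem~1.1]{AVZ}, \cite[Theorem~5]{AGV10}}]
\label{thB}
For odd $n>3$, a shortest reset word of $\mathscr{B}_n$ exists and has length $n^2-3n+2$.
\end{theorem}

\begin{proof}
The word $ab^{n-2}$ fixes $n-1$ and $n$, sends $1$ to $n-1$ and $2$ to $n$, and lowers every other state by $2$. Hence $u=(ab^{n-2})^{(n-3)/2}$ fixes $n-1$ and $n$, sends $n-2$ to $1$, and sends every $q\le n-3$ into $\{n-1,n\}$. We obtain
\[
Q\xrightarrow{u}\{1,n-1,n\}\xrightarrow{a}\{1,2\}
\xrightarrow{b^{n-3}}\{n-2,n-1\}\xrightarrow{u}\{1,n-1\}\xrightarrow{a}\{1\}.
\]
So $uab^{n-3}ua$ is a reset word, of length $(n-3)(n-1)+(n-1)=n^2-3n+2$.

Mark $n-1\xrightarrow{a}1$ and $n\xrightarrow{a}2$. By Lemma~\ref{count} with $m=n$, $s_a=0$, $s_b=1$, and $d=2$, every reset word $w$ has a run with $k\ge n-1$ marked steps. Each of them lowers the state by $n-2$, and each of the other steps raises it by at most $1$. The whole run cannot lower the state by more than $n-1$, so $k(n-2)-(|w|-k)\le n-1$. Thus $|w|\ge(k-1)(n-1)\ge n^2-3n+2$.\qed
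\end{proof}

\end{document}
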